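\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{ytableau}
\usepackage{color}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\rd}[1]{{\color{red} #1}}
\newcommand{\p}[1]{\mathcal #1}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Row}{Row}
\DeclareMathOperator{\Col}{Col}
\title{Bump once: efficient bijections for skew hook-length formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Konvalinka proved the polynomial identities behind Naruse's formulas for skew shifted shapes by a bijection that can take exponentially many steps. We give a bijection between the same sets that bumps each cell at most once in type B, which is best possible, and at most twice in type D.\\
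We then prove the corresponding identity for every Kac--Moody Weyl group and every dominant weight by a polynomial-time bumping algorithm. Iterating it gives a polynomial-time bijection for the skew hook-length formula itself, for all $d$-complete posets. A continuous version of the algorithm proves bijectively the Naruse--Okada formula for skew $P$-partitions and the Morales--Pak--Panova formula for skew semistandard tableaux.
\end{abstract}

\maketitle

\section{Introduction}

Frame, Robinson and Thrall \cite{FRT} showed that a partition $\lambda$ has
$$f^\lambda=\frac{|\lambda|!}{\prod_{u\in[\lambda]}h(u)}$$
standard Young tableaux, where $h(u)$ is the size of the hook at $u$. Thrall \cite{Thr} had found the analogue for shifted shapes. The two formulas have direct bijective proofs, due to Novelli, Pak and Stoyanovskii \cite{NPS} and to Fischer \cite{Fis}, and the Hillman--Grassl correspondence \cite{HG} gives a $q$-analogue. Peterson and Proctor \cite{Pro} extended them to \emph{$d$-complete posets}, which include ordinary diagrams, shifted diagrams and rooted trees. That extension has been proved by a hook walk \cite{NaOk}, by $q$-integrals \cite{KY}, and by a version of RSK \cite{NVW}; see also \cite{GPT} for minuscule posets.

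For skew shapes, Naruse \cite{Nar} replaced the product by a sum over the \emph{excited diagrams} of \cite{IN}. Using equivariant $K$-theory, Naruse and Okada \cite{NO} proved that for a $d$-complete poset $P$ and an order filter $F$ with $|P\setminus F|=n$,
\begin{align}
e(P\setminus F)\prod_{u\in P}h(u)&=n!\sum_{D\in\p E(F)}\prod_{u\in D}h(u),\label{hook}\\
\sum_{\sigma}z^\sigma&=\sum_{D\in\p E(F)}\frac{\prod_{u\in B(D)}z^{\beta_u}}{\prod_{u\in P\setminus D}(1-z^{\beta_u})}.\label{NO}
\end{align}
Here $e$ counts linear extensions, $\sigma$ runs over order-reversing maps $P\setminus F\to\N$, $z^{\beta_u}$ is the hook monomial of $u$, and $B(D)$ is the set of excited peaks of $D$. For ordinary skew shapes, Morales, Pak and Panova \cite{MPP} had proved the $q$-version of \eqref{NO} with the Hillman--Grassl map. They also proved
\begin{equation}\label{ssyt}
s_{\lambda/\mu}(1,q,q^2,\ldots)=\sum_{D\in\p E(\lambda/\mu)}\ \prod_{(i,j)\in[\lambda]\setminus D}\frac{q^{\lambda'_j-i}}{1-q^{h(i,j)}}
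\end{equation}
by a partly algebraic argument, which Morales, Panova and Park \cite{MPPark} made combinatorial for border strips. Other proofs of \eqref{hook} for ordinary skew shapes appear in \cite{GKMK,PP}.

Our starting point is the work of Konvalinka \cite{Kon1,Kon2}. The main theorem of \cite{Kon2} says that, for strict partitions $\mu\subseteq\lambda$ and in each of the types B and D,
\begin{equation}\label{kon}
\Bigg(\sum_{k\in\p W(\mu,\lambda)}x_k\Bigg)\sum_{T\in\p B(\mu,\lambda)}\wt(T)=\sum_{\mu\lessdot\nu\subseteq\lambda}\ \sum_{T\in\p B(\nu,\lambda)}\wt(T),
\end{equation}
where $\p B(\mu,\lambda)$ is a set of bicolored tableaux that encode excited diagrams. The proof is a bijection, but it can need $2^m$ insertions on shapes with $O(m^2)$ cells. Moreover, to deduce \eqref{hook} one substitutes negative numbers for some of the $x_k$, so the result is not yet a bijection between the sets that \eqref{hook} counts.

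We remove both drawbacks, as well as the restriction to shifted shapes.
\begin{itemize}
\item We prove \eqref{kon} by a single insertion with at most $|\mu|$ bumps in type B and at most $2|\mu|$ in type D (Theorem~\ref{shifted}). In type B, no weight-preserving bijection changes fewer entries in the worst case (Theorem~\ref{sharp}).
\item We give a polynomial-time bijection for the analogue of \eqref{kon} in every Kac--Moody Weyl group, for every dominant weight (Theorem~\ref{general}).
\item We give a polynomial-time bijection for \eqref{hook}, for all skew $d$-complete posets (Corollary~\ref{nps}). For ordinary and shifted shapes it makes at most $|\lambda|^{3/2}$ bumps in total.
\item We give a piecewise-linear bijection of Hillman--Grassl type for every Kac--Moody Weyl group (Theorem~\ref{flow}). It proves \eqref{NO} for all $F$ at once (Corollary~\ref{corNO}), and \eqref{ssyt} for all skew shapes (Theorem~\ref{semi}).
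\end{itemize}

The new results are the bijections and the bounds, not the identities. We know of no earlier polynomial-time bijection for \eqref{hook} on skew shapes, and of no earlier bijective proof of \eqref{NO} for skew shifted shapes. We do not claim that the bounds other than the one in type B are optimal. We also do not prove that our map agrees with the classical Hillman--Grassl map on ordinary shapes, which is the map studied in \cite{MPPark}.

Several ingredients are borrowed. The pattern of row and column moves in the shifted algorithm is that of Haiman's mixed insertion \cite{Hai}. Flips and extreme subwords come from the theory of subword complexes \cite{KM,Pil}, and bumping by flips goes back to the proof of Monk's rule by Bergeron and Billey \cite{BB}. The continuous algorithm is close to Littelmann's root operators \cite{Lit} and to Pitman transforms \cite{BBO}, and crystal theory already relates paths to Lusztig data (see \cite{MG}). Our proofs use none of this machinery.

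Section~\ref{def} fixes notation, and Section~\ref{identity} states the general identity. Section~\ref{bij} describes the two bumping algorithms, and Section~\ref{qsec} the continuous one. Examples and the longer proofs are collected in Section~\ref{proofs}.

\section{Definitions and notation}\label{def}

We write $\N=\{0,1,\ldots\}$ and $[N]=\{1,\ldots,N\}$.

\subsection*{Shifted tableaux}
Let $\epsilon=0$ in type B and $\epsilon=1$ in type D. A \emph{cell} is a pair $(i,j)$ with $i\ge1$ and $j\ge i+\epsilon$. Its \emph{content} is $j-i-\epsilon$, and it is \emph{diagonal} if its content is $0$. The diagram $[\lambda]$ of a strict partition consists of the cells $(i,j)$ of content less than $\lambda_i$. We write $\mu\lessdot\nu$ if $[\nu]$ is $[\mu]$ together with one more cell. Fix $\mu\subseteq\lambda$, and let $n_d$ be the number of parts of $\lambda$ greater than $d$. This is also the number of cells of content $d$ in $[\lambda]$.

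A \emph{tableau} $T$ of shape $\mu$ has entries in $\N$ on $[\mu]$ and $\infty$ in all other cells, and increases weakly along rows and columns. In type D, its finite diagonal entries must be even. It \emph{fits} $\lambda$ if $(i+T_{ij},j+T_{ij})\in[\lambda]$ for all $(i,j)\in[\mu]$. These displaced cells form an excited diagram, and each excited diagram of $\lambda/\mu$ arises once \cite[Section~4]{Kon2}.

In a \emph{bicolored} tableau each finite entry is black or red, and in type B the diagonal entries are black. An entry $t$ in cell $(i,j)$ has \emph{label} $i+t$ if black and $j+t$ if red. The weight $\wt(T)$ is the product of $x_k$ over the labels $k$ of the entries. Let $\p B(\mu,\lambda)$ be the set of bicolored tableaux of shape $\mu$ that fit $\lambda$. The set $\p W(\mu,\lambda)$ consists of
\begin{itemize}
\item[(W1)] each $k\le\ell(\lambda)$ such that $\lambda_k$ is not a part of $\mu$;
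\item[(W2)] each $k=n_d+d+\epsilon$, where $d$ is a part of $\mu$ but not of $\lambda$;
\item[(W3)] in type D only, $k=\ell(\lambda)+1$ if $\ell(\lambda)-\ell(\mu)$ is odd.
\end{itemize}
This is the set in \cite{Kon2}, described by parts instead of columns. (In type D, the column condition there is to be read with $k-1$ for $k$, as in the examples of that paper.) A pair $(T,k)$ has weight $\wt(T)x_k$.

\subsection*{Weyl groups}
Let $W$ be the Weyl group of a generalized Cartan matrix, with simple reflections $s_i$, linearly independent simple roots $\alpha_i$, and simple coroots $\alpha_i^\vee$. Let $\omega$ be a dominant integral weight. Let $W^\omega$ be the set of minimal coset representatives for the stabilizer of $\omega$, with the Bruhat order. We use the subword and strong exchange properties, and the following standard facts \cite{BjB,Kum}.
\begin{itemize}
\item The projection $W\to W^\omega$ preserves order.
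\item If $v\le w$, then $v\omega-w\omega$ is a nonnegative integer combination of simple roots.
\item For $u\in W^\omega$, we have $\langle u\omega,\alpha_i^\vee\rangle>0$ if and only if $s_iu>u$ and $s_iu\in W^\omega$.
\end{itemize}
For $v<v'$ in $W^\omega$ with $\ell(v')=\ell(v)+1$, write $v\lessdot v'$. Then $v^{-1}v'$ is a reflection. If $\gamma$ is its positive coroot, put $m(v,v')=\langle\omega,\gamma\rangle>0$.

Fix $w\in W^\omega$ and a reduced word $w=s_{i_1}\cdots s_{i_N}$. Let $\beta_j=s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j}$, a positive root. For $J\subseteq[N]$, let $w_J$ be the product of the letters with positions in $J$, in order. We write $w_{J>j}$ for the product of those with positions greater than $j$, and use $w_{J<j}$, $w_{J\ge j}$, $w_{J\le j}$ similarly.

For $v\in W^\omega$, let $\p R(v)$ be the set of $J$ with $w_J=v$ and $|J|=\ell(v)$. Call $J$ \emph{reduced} if it lies in some $\p R(v)$, or equivalently if $\langle w_{J>j}\omega,\alpha_{i_j}^\vee\rangle>0$ for all $j\in J$. For reduced $J$, put
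$$\Sigma(J)=\sum_{j\in J}j,\qquad B(J)=\{j\notin J: w_{J<j}s_{i_j}<w_{J<j}\}.$$
Finally, write $z^\beta=\prod z_i^{b_i}$ for $\beta=\sum b_i\alpha_i$.

\subsection*{$d$-complete posets}
We need only the following facts from \cite[Sections 2.2 and 3]{NO}, which build on work of Proctor and Stembridge. Let $P$ be a $d$-complete poset, which we may assume connected. Its elements are colored by the nodes of a Dynkin diagram. Identify $P$ with $[N]$ along a linear extension, minimal elements first. Let $i_p$ be the color of $p$, and let $\omega$ be the fundamental weight of the color $i_N$.
\begin{itemize}
\item[(P1)] The word $s_{i_1}\cdots s_{i_N}$ is a reduced word for some $w\in W^\omega$. The map $F\mapsto w_F$ is an isomorphism from the order filters of $P$ onto $\{v\in W^\omega:v\le w\}$. We have $\ell(w_F)=|F|$ and $w_F\omega=\omega-\sum_{p\in F}\alpha_{i_p}$.
\item[(P2)] The hook monomial of $p$ is $z^{\beta_p}$. Thus the height of $\beta_p$ is the hook length $h(p)$.
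\item[(P3)] The set $\p E(F)$ of excited diagrams is $\p R(w_F)$. Each $D\in\p E(F)$ has the same multiset of colors as $F$, and its set of excited peaks is $B(D)$.
\end{itemize}
Shifted diagrams give type D hooks in this way. The same facts hold for heaps of dominant minuscule elements, which include shifted diagrams with type B hooks \cite{IN,NO}, and our results on $d$-complete posets apply to these too.

If $w_F\lessdot w_{F'}$, then $w_F\omega-w_{F'}\omega$ is a simple root by (P1). It is also $m(w_F,w_{F'})$ times a root. So \emph{in a $d$-complete poset all the numbers $m$ equal $1$}.

\section{A polynomial identity for Weyl groups}\label{identity}

For reduced $J$, define $c(J)\in\Z^N$ by
$$c_j(J)=\langle w_{J>j}\,\omega,\alpha_{i_j}^\vee\rangle\quad(j\notin J),\qquad c_j(J)=0\quad(j\in J).$$

\begin{lemma}\label{tele}
If $J\in\p R(v)$, then $\sum_j c_j(J)\beta_j=v\omega-w\omega$.
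\end{lemma}
\begin{proof}
Let $\zeta_j=s_{i_1}\cdots s_{i_j}w_{J>j}\,\omega$. Then $\zeta_0=v\omega$ and $\zeta_N=w\omega$, and $\zeta_{j-1}-\zeta_j=c_j(J)\beta_j$ whether or not $j\in J$.
\end{proof}

The next lemma, proved in Section~\ref{proofs}, describes what happens when we add a letter to $J$.

\begin{lemma}\label{pivot}
Let $J\in\p R(v)$ and $c=c_j(J)\ne0$. Exactly one of the following holds.
\begin{itemize}
\item[(a)] \emph{(Extension.)} The set $J'=J\cup\{j\}$ lies in $\p R(v')$ for some $v'\gtrdot v$. In this case $c=m(v,v')>0$.
\item[(b)] \emph{(Flip.)} There is a unique $j'\in J$ with $J'=J\cup\{j\}\setminus\{j'\}\in\p R(v)$. In this case $c_{j'}(J')=-c$, and $j'<j$ if and only if $c>0$.
\end{itemize}
In both cases $c(J')-c(J)\in c\,\Z^N$. If $v\lessdot v'$, each member of $\p R(v')$ is an extension of exactly one member of $\p R(v)$.
\end{lemma}

We call the passage from $J$ to $J'$ the \emph{pivot} at $j$, and give it the sign of $c$. \emph{Positive pivots increase $\Sigma$, and negative pivots decrease it.} This is the source of efficiency in all our algorithms on subwords.

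The identity that generalizes \eqref{kon} is
\begin{equation}\label{chev}
(v\omega-w\omega)\sum_{J\in\p R(v)}\prod_{j\in J}\beta_j=\sum_{v\lessdot v'}m(v,v')\sum_{J\in\p R(v')}\prod_{j\in J}\beta_j\qquad(v\in W^\omega,\ v\le w),
\end{equation}
with the simple roots as variables. It is the equivariant Chevalley formula \cite{Kum}, written out by means of the formula of Andersen--Jantzen--Soergel and Billey \cite{AJS,Bil}. For the spin weights in types B and D it becomes \eqref{kon} after a linear change of variables, although we will not need this. In the simple roots, unlike in the $x_k$, setting every variable to $1$ turns $\beta_j$ into the hook length.

\section{The bijections}\label{bij}

Like Konvalinka's bijection, both algorithms rest on the principle of Garsia and Milne \cite{GM}, in the following form.

\begin{lemma}\label{sieve}
Let $f\colon X\sqcup U^-\to U^+\sqcup Y$ and $g\colon U^+\to U^-$ be bijections of finite sets. Applying $f,g,f,g,\ldots$ to an element of $X$ until it lands in $Y$ defines a bijection $X\to Y$.
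\end{lemma}
\begin{proof}
The arrows of $f$ and $g$ form disjoint cycles and paths, and the paths lead from $X$ to $Y$.
\end{proof}

\subsection*{Insertion into shifted tableaux}
We use two instructions.
\begin{itemize}
\item $\Col(j,s)$: write a red $s$ in the highest cell of column $j$ whose entry exceeds $s$.
\item $\Row(i,s)$: write a black $s$ in the leftmost cell of row $i$ whose entry exceeds $s$. \emph{Exception:} in type D, if this cell is diagonal and $s$ is odd, do $\Col(i+1,s-1)$ instead.
\end{itemize}
To insert $k\in\p W(\mu,\lambda)$ into $T\in\p B(\mu,\lambda)$, begin as follows.
\begin{itemize}
\item In cases (W1) and (W3), let $i-1$ be the number of parts of $\mu$ greater than $\lambda_k$, and do $\Row(i,k-i)$.
\item In case (W2), let $d=\mu_i$ and $j=i+d+\epsilon$, and do $\Col(j,k-j)$.
\end{itemize}
If the overwritten entry is $\infty$, stop. Otherwise an entry $t$ has been \emph{bumped} from a cell $(i,j)$. If it was red, or was a diagonal entry in type B, continue with $\Col(j+1,t-1)$. In all other cases continue with $\Row(i+1,t-1)$.

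\begin{theorem}\label{shifted}
In types B and D, this procedure is a well-defined, weight-preserving bijection
$$\p B(\mu,\lambda)\times\p W(\mu,\lambda)\longrightarrow\bigsqcup_{\mu\lessdot\nu\subseteq\lambda}\p B(\nu,\lambda).$$
Each cell is bumped at most once in type B, and at most twice in type D.
\end{theorem}

\begin{theorem}\label{sharp}
In type B, let $\lambda=(n,n-1,\ldots,1)$ and $\mu=(n-1,\ldots,1)$ with $n\ge2$. There is a pair $(T,k)$ on which every weight-preserving map between these two sets changes the values of all $|\mu|$ entries.
\end{theorem}

Both theorems are proved in Section~\ref{proofs}.

\subsection*{Insertion into subwords}
Let $H_j$ be an ordered set of colored elements, in which the number of elements of color $i$ is the coefficient of $\alpha_i$ in $\beta_j$. We think of $H_j$ as the hook of $j$. Define $X_v$ in the same way from $v\omega-w\omega$. An element of color $i$ has weight $\alpha_i$. Let $\p A(v)$ consist of the subwords $J\in\p R(v)$ with a chosen \emph{decoration} in $H_j$ for each $j\in J$. The weight of a decorated subword is the product of the weights of its decorations.

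A \emph{token} of $J$ is a triple $(j,\eta,r)$ with $\eta\in H_j$ and $1\le r\le|c_j(J)|$. It has the sign of $c_j(J)$ and the color of $\eta$. For each color, make two lists. The first contains the elements of $X_v$ followed by the negative tokens. The second contains the positive tokens. Tokens are listed lexicographically. By Lemma~\ref{tele} the two lists have equal length, and we \emph{match} the items in equal positions.

To insert $x\in X_v$ into a decorated subword $J$, take the positive token $(j,\eta,r)$ matched with $x$. Pivot at $j$, and decorate $j$ with $\eta$. If the pivot is an extension, output $r$ and the new decorated subword. If it is a flip, then some $j'$ has been bumped, along with its decoration $\eta'$. Now $(j',\eta',r)$ is a negative token of the new subword. Continue with the positive token matched with it.

\begin{theorem}\label{general}
For every $W$ and $\omega$, and all $v\le w$ in $W^\omega$, this procedure is a weight-preserving bijection
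$$X_v\times\p A(v)\longrightarrow\bigsqcup_{v\lessdot v'}[m(v,v')]\times\p A(v'),$$
and so proves \eqref{chev}. It makes at most $\ell(v)(N-\ell(v))$ bumps. The map and its inverse are computable in time polynomial in $N$ and the binary size of the Cartan matrix and of $\omega$.
\end{theorem}
\begin{proof}
Consider pairs consisting of a member of $\p A(v)$ and one of its tokens. Let $U^-$ contain the pairs with a negative token. Let $U^+$ and $Y$ contain the pairs with a positive token whose pivot is a flip or an extension, respectively. By Lemma~\ref{pivot}, pivoting identifies $Y$ with the target set and gives a bijection $g\colon U^+\to U^-$. The matching is a bijection $f\colon(X_v\times\p A(v))\sqcup U^-\to U^+\sqcup Y$. Both preserve weight, so Lemma~\ref{sieve} applies.

Each bump increases $\Sigma(J)$, which lies in an interval of length $\ell(v)(N-\ell(v))$. The coordinates of all roots, coroots and weights involved have polynomially many digits. The lists need not be written out, because positions in them are computed from partial sums of these coordinates. The inverse runs the same steps backwards.
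\end{proof}

\begin{corollary}\label{nps}
Let $F$ be an order filter of a $d$-complete poset $P$, and let $n=|P\setminus F|$. There is a bijection
$$[n]\times[n-1]\times\cdots\times[1]\times\p A(w_F)\longrightarrow\{\text{linear extensions of }P\setminus F\}\times\prod_{u\in P}H_u,$$
computable in polynomial time in both directions. It proves \eqref{hook}. If $P$ has $N_i$ elements of color $i$, it makes at most $\sum_i\binom{N_i}2$ bumps in total. For ordinary and shifted diagrams this is at most $N^{3/2}$.
\end{corollary}
\begin{proof}
By (P1) we may take $X_{w_F}=P\setminus F$, and all $m$ equal $1$. Use the first coordinate to select an element of $P\setminus F$, and insert it. This enlarges $F$ by one element. Repeat with the remaining coordinates. The resulting chain of filters is a linear extension, and $\p A(w)=\prod_uH_u$. By (P2) and (P3), counting the two sides gives \eqref{hook}.

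By (P3), a bump replaces an element of $J$ by a later element of the same color. So it increases the number of pairs $p<p'$ of equal color with $p'\in J$. Extensions do not decrease this number, and its final value is $\sum_i\binom{N_i}2$. In an ordinary or shifted diagram, $N_i\le\sqrt{2N}$.
\end{proof}

\section{A $q$-generalization of the bijections}\label{qsec}

We now let an array of numbers decide where to pivot. We first single out two subwords of a given set.

\begin{lemma}\label{extreme}
Let $Z\subseteq[N]$ and $v\in W^\omega$.
\begin{itemize}
\item[(a)] There is a unique reduced $J=G(Z)\subseteq Z$ with $c_j(J)\le0$ for all $j\in Z$. It is reached from any reduced subset of $Z$ by positive pivots at elements of $Z$. Write $\delta(Z)=w_{G(Z)}$.
\item[(b)] The set $Z$ contains a member of $\p R(v)$ if and only if $v\le\delta(Z)$.
\item[(c)] In that case there is a unique $J=L_v(Z)\in\p R(v)$ with $J\subseteq Z$ and $c_j(J)\ge0$ for all $j\in Z$. It is reached from any member of $\p R(v)$ in $Z$ by negative pivots at elements of $Z$.
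\end{itemize}
\end{lemma}
\begin{proof}
Pivots of one sign change $\Sigma$ monotonically, so they terminate. This gives existence in (a) and (c). In (a), $j\in J$ if and only if $j\in Z$ and $\langle w_{J>j}\omega,\alpha_{i_j}^\vee\rangle>0$. This determines $J$ from right to left. In (c), $j\in J$ if and only if $j\in Z$ and $\langle w_{J\ge j}\omega,\alpha_{i_j}^\vee\rangle<0$. Since $w_{J\ge1}=v$, this determines $J$ from left to right. For (b), pivots never lower $w_J$, and the converse is the subword property.
\end{proof}

For $a\in\R_{\ge0}^N$, let $Z(a)=\{j:a_j=0\}$. The \emph{flow} starts at $a(0)=a$. It takes $J=G(Z(a))$ and moves with velocity $-c(J)$ until a decreasing coordinate reaches $0$. Then it recomputes $J$ and continues, until it arrives at the origin. We define
$$\Phi(a)=\pi,\qquad\text{where }\pi(t)=\delta(Z(a(t))).$$

A \emph{path} is a weakly increasing, right-continuous function $\pi\colon[0,\infty)\to W^\omega$ that equals $w$ for large $t$. Its weight is $\wt(\pi)=\int_0^\infty(\pi(t)\omega-w\omega)\,dt$. It is \emph{integral} if, at each jump time $t$, there is a chain $\pi(t-)=u_0\lessdot\cdots\lessdot u_r=\pi(t)$ with $t\,m(u_{k-1},u_k)\in\Z$ for all $k$. Up to reversing and rescaling time, this is the condition that defines Lakshmibai--Seshadri paths \cite{Lit}.

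\begin{theorem}\label{flow}
The map $\Phi$ is a bijection from $\R_{\ge0}^N$ to the set of paths. It and its inverse each take at most $\binom{N+1}2$ linear steps. If $\pi=\Phi(a)$, then
\begin{itemize}
\item[(a)] $\wt(\pi)=\sum_ja_j\beta_j$;
\item[(b)] for $v\in W^\omega$, we have $\pi(0)\ge v$ if and only if $a$ vanishes on some member of $\p R(v)$;
\item[(c)] $\pi$ is integral if and only if $a\in\N^N$.
\end{itemize}
\end{theorem}

The proof is in Section~\ref{proofs}.

\begin{corollary}\label{corNO}
For all $v\le w$ in $W^\omega$, the map $\Phi$ proves
$$\sum_{\substack{\pi\text{ integral}\\ \pi(0)\ge v}}z^{\wt(\pi)}=\sum_{J\in\p R(v)}\frac{\prod_{j\in B(J)}z^{\beta_j}}{\prod_{j\notin J}(1-z^{\beta_j})}.$$
For a $d$-complete poset $P$, it is a bijection from arrays $a\in\N^P$ to order-reversing maps $\sigma\colon P\to\N$, with $z^\sigma=\prod_uz^{a_u\beta_u}$. For every order filter $F$, the map $\sigma$ vanishes on $F$ if and only if $a$ vanishes on an excited diagram of $F$. This proves \eqref{NO}.
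\end{corollary}
\begin{proof}
Suppose that $Z$ contains a member of $\p R(v)$. We claim that exactly one such member $J$ has $B(J)\cap Z=\emptyset$. One with maximal $\Sigma$ has this property, by the exchange property. For any such $J$, we have $j\in J$ if and only if $j\in Z$ and $w_{J\le j}s_{i_j}<w_{J\le j}$. Since $w_{J\le N}=v$, this determines $J$ from right to left. So the right-hand side enumerates the arrays in Theorem~\ref{flow}(b), and the formula follows.

In a $d$-complete poset all $m$ equal $1$, so a path is integral exactly when it jumps only at integer times. By (P1), such paths correspond to maps $\sigma$ through $\pi(t)=w_{\{p:\sigma(p)\le t\}}$. Then $z^{\wt(\pi)}=\prod_pz_{i_p}^{\sigma(p)}=z^\sigma$. Now use (P2) and (P3).
\end{proof}

The same map handles semistandard tableaux. Let $P$ be the diagram of an ordinary partition $\lambda$, with $(1,1)$ as its maximum and with the content $j-i$ as the color of $(i,j)$. Represent a partition $\mu$ by particles at the sites $y_i=\mu_i-i+1$ of $\Z$, for $i\ge1$. The simple reflection of color $d$ swaps the sites $d$ and $d+1$. The pairing with $\alpha_d^\vee$ is the number of particles at $d$ minus the number at $d+1$.

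Start with particles at the sites $1-i$, and read the cells in the order $N,N-1,\ldots,1$. A set $D$ is an excited diagram of $\lambda/\mu$ exactly when each of its cells, of content $d$ say, moves a particle from $d$ to a vacant site $d+1$, and the particles end at the $y_i$. Let $S(D)$ be the set of cells outside $D$ for which, with $d$ the content, site $d+1$ is occupied when the cell is read. These sets play the role of the broken diagonals of \cite{MPP}.

\begin{theorem}\label{semi}
Let $a\in\N^P$ correspond to $\sigma$ under $\Phi$. Then $\sigma$ vanishes on $[\mu]$ and is semistandard on $\lambda/\mu$, with entries in $\N$, if and only if there is a $D\in\p E(\lambda/\mu)$ such that $a$ vanishes on $D$ and is positive on $S(D)$. This $D$ is unique, and \eqref{ssyt} follows.
\end{theorem}

\section{Examples and proofs}\label{proofs}

\subsection*{Examples}
In type B, take $\lambda=4321$, $\mu=321$ and $k=1$. Then
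$$\ytableausetup{boxsize=1.25em,centertableaux}
\ytableaushort{1{\rd 1}1,{\none}11,{\none}{\none}1}\qquad\longmapsto\qquad
\ytableaushort{0{\rd 0}{\rd 0}{\rd 0},{\none}0{\rd 0},{\none}{\none}0}$$
by the instructions $\Row(1,0)$, $\Col(2,0)$, $\Col(3,0)$, $\Row(2,0)$, $\Col(3,0)$, $\Row(3,0)$, $\Col(4,0)$. Both the input pair and the output have weight $x_1x_2^2x_3^3x_4$. On the all-zero tableaux that need $2^m$ insertions in \cite{Kon2}, our algorithm makes no bump at all.

In type D, take $\lambda=432$, $\mu=2$ and $k=2$, and let $T$ be a red $2$ followed by a black $2$. The instructions are $\Row(1,1)=\Col(2,0)$, then $\Col(3,1)$, then $\Row(2,1)=\Col(3,0)$, and finally $\Col(4,0)$. The output is a row of three red zeros. The cell $(1,3)$ is bumped twice.

For the $2\times2$ square, the flow gives
$$\begin{pmatrix}a_{11}&a_{12}\\a_{21}&a_{22}\end{pmatrix}\longmapsto\begin{pmatrix}\min(a_{11},a_{22})&a_{11}+a_{12}\\a_{11}+a_{21}&a_{12}+a_{21}+\max(a_{11},a_{22})\end{pmatrix}.$$
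The top left entry vanishes exactly when $a$ vanishes on one of the two excited diagrams of $22/1$.

\subsection*{Proof of Lemma~\ref{pivot}}
For $k\in[N]$, let $\gamma_k=w_{J>k}^{-1}\alpha_{i_k}^\vee$, and let $\tau_k=w_{J>k}^{-1}s_{i_k}w_{J>k}$ be the corresponding reflection. The $\gamma_k$ with $k\in J$ are distinct, and they are the positive coroots that $v$ makes negative. Put $\tau=\tau_j$. Then $c=\langle\omega,\gamma_j\rangle$ and $w_{J\cup\{j\}}=v\tau$.

Suppose that $v\tau>v$. Then $\ell(v\tau)=\ell(v)+1$, so the word at $J\cup\{j\}$ is a reduced word and $\gamma_j$ is positive. The minimal representative of the coset of $v\tau$ lies between $v$ and $v\tau$. It is not $v$, because $\tau\omega\ne\omega$. Hence $v\tau\in W^\omega$, and (a) holds.

Suppose instead that $v\tau<v$. Then $\tau=\tau_{j'}$ for a unique $j'\in J$, so $\gamma_j=\pm\gamma_{j'}$. The element $w_{J>j}$ sends $\gamma_j$ to a positive coroot, and sends $\gamma_{j'}$ to a positive coroot exactly when $j'<j$. Hence $\gamma_j=\gamma_{j'}$ and $c>0$ if $j'<j$, while $\gamma_j=-\gamma_{j'}$ and $c<0$ if $j'>j$. Let $J'=J\cup\{j\}\setminus\{j'\}$. Then $w_{J'>k}=w_{J>k}\tau$ if exactly one of $j,j'$ exceeds $k$, and $w_{J'>k}=w_{J>k}$ otherwise. Taking $k=0$ gives $J'\in\p R(v)$. Taking $k=j'$ gives $w_{J'>j'}^{-1}\alpha_{i_{j'}}^\vee=-\gamma_j$, and so $c_{j'}(J')=-c$.

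Now let $k\in J$ be any position with $J\cup\{j\}\setminus\{k\}\in\p R(v)$. Deleting $k$ from $J\cup\{j\}$ multiplies the product on the right by $\tau_k$ or by $\tau\tau_k\tau$. So $\tau_k=\tau$. This proves the uniqueness of $j'$, and shows that (a) and (b) exclude each other.

In both cases, $w_{J'>k}$ is $w_{J>k}$ or $w_{J>k}\tau$, and $\omega-\tau\omega$ is $c$ times a root. So $c_k(J')\equiv c_k(J)\pmod c$ for $k\notin J\cup J'$. The remaining coordinates are $0$ or $\pm c$. The last assertion is the strong exchange property; the coefficient is nonzero there because $v\omega\ne v'\omega$.\qed

\subsection*{Proof of Theorem~\ref{shifted}}
Fix a tableau $T$ of shape $\mu$ that fits $\lambda$. A \emph{slot} consists of a cell $p=(i,j)$, a value $s\in\N$ with $s\ne T_p$, and a permitted color, such that writing $s$ in $p$ gives a tableau. The slot is \emph{positive} if $s<T_p$, and \emph{negative} otherwise. It has the label that this entry would have. Its \emph{position} is $(i+s,j+s)$, and it is \emph{inside} if its position lies in $[\lambda]$. The \emph{instruction} of a negative slot is the one that would follow if that entry had just been bumped from $p$.

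\emph{Claim. Apply to $T$ the instructions of the inside negative slots, and the starting instructions for $k\in\p W(\mu,\lambda)$. Each selects an inside positive slot with the same label, and each inside positive slot is selected exactly once.}

The claim gives the bijection, by Lemma~\ref{sieve}. Indeed, consider pairs of a tableau in $\p B(\mu,\lambda)$ and an inside slot. Let $U^-$ contain the pairs with a negative slot, $U^+$ those with a positive slot in $[\mu]$, and $Y$ those with a positive slot outside $[\mu]$. Filling the slot identifies $Y$ with $\bigsqcup_\nu\p B(\nu,\lambda)$. Exchanging the slot with the entry in its cell is a bijection $g\colon U^+\to U^-$. The claim supplies $f$.

\emph{Step 1: pairing the slots.} For $r\ge1$, the cells with $T_p<r$ form a strict partition $\kappa=\kappa^r$, which we call \emph{level} $r$. Put $\kappa_0=\mu_0=\infty$. Ignore the parity condition for the moment. Then the positive slots of value $r-1$ sit at the cells that can be added to $\kappa$, and the negative slots of value $r$ sit at the cells that can be removed. We join them in \emph{runs}, each with a positive \emph{head} and a negative \emph{tail}.
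\begin{itemize}
\item For each $i\ge0$ with $\kappa_i\ge\kappa_{i+1}+2$ there is a \emph{horizontal} run with label $k=i+r$. Its head is at the addable cell of row $i+1$. Its tail is at the last cell of row $i$; there is no tail if $i=0$. The instruction $\Row(i+1,r-1)$ selects the head.
\item For each column $j$ in which some rows of $\kappa$ end, say rows $a,\ldots,b$, there is a \emph{vertical} run with label $k=j+r$. Its head is at $(a,j+1)$, and its tail is at $(b,j)$. The instruction $\Col(j+1,r-1)$ selects the head.
\end{itemize}
An addable or removable cell off the diagonal lies on one run of each kind, which accounts for its two colors. An addable diagonal cell lies only on a horizontal run, and a removable diagonal cell only on a vertical run. So in type B each slot lies on exactly one run, and the instruction of a tail selects its head.

In type D we must repair the pairing at the diagonal. Let $r$ be even. Since finite diagonal entries are even, $\kappa^{r-1}$ and $\kappa^r$ have the same length $l$. Put $k=l+r$.

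At level $r-1$, if $1$ is a part, then the vertical run in column $l+1$ has a diagonal tail of odd value, which is not a slot. If $1$ is not a part, then the red positive slot at $(l+1,l+2)$ lies on no run. Either way, exactly one positive slot has no partner. It has label $k$, and $\Col(l+2,r-2)$ selects it.

At level $r$, if $1$ is a part, then the black negative slot at $(l,l+1)$ lies on no run. If $1$ is not a part, then the horizontal run with $i=l$ has a diagonal head of odd value, which is not a slot. Either way, the black negative slot at the end of row $l$ has no partner, unless $l=0$, when there is no such slot. It has label $k$. Its instruction is $\Row(l+1,r-1)$, which the exception turns into $\Col(l+2,r-2)$.

We merge these two loose ends into one \emph{bent} run with label $k$. The exception occurs in no other case. Now, in type D too, each slot lies on exactly one run, and the instruction of a tail selects its head.

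\emph{Step 2: the runs that leave $[\lambda]$.} Let \emph{line} $k$ consist of the cells of column $k$ from the top down, followed by those of row $k$ from left to right. It meets $[\lambda]$ in an initial segment. A run with label $k$ occupies a stretch of line $k$, from the position of its head forward to the position of its tail, or to infinity if it has no tail. Explicitly:
\begin{itemize}
\item a horizontal run occupies the contents $\kappa_{i+1},\ldots,\kappa_i-1$ of row $k$;
\item a vertical run occupies the rows $a+r-1,\ldots,b+r$ of column $k$;
\item a bent run consists of the step from $(k-1,k)$ to $(k,k+1)$, together with the vertical and horizontal runs, if any, that were merged into it.
\end{itemize}
So an inside tail has an inside head. It remains to show that the runs that step out of $[\lambda]$ correspond to the elements of $\p W(\mu,\lambda)$, with heads selected by the starting instructions.

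Since $T$ fits $\lambda$, a cell of $[\mu]$ with content $d$ in row $i$ has entry at most $n_d-i$. Therefore
\begin{equation}\label{flag}
\text{if }r>n_d-i,\text{ then}\quad\kappa^r_i>d\iff\mu_i>d.
\end{equation}
There are three ways for line $k$ to leave $[\lambda]$.

First, it may leave along row $k\le\ell(\lambda)$. Let $d=\lambda_k$, so that $n_d=k-1$ and $n_{d-1}=k$. Level $r=k-i$ has a horizontal run containing this step exactly when $\kappa^r_{i+1}<d<\kappa^r_i$. By \eqref{flag}, this means $\mu_{i+1}<d<\mu_i$. There is no such $i$ if $d$ is a part of $\mu$. Otherwise there is exactly one, and $i<k$ because $\mu_k\le d$. The head is selected by $\Row(i+1,k-i-1)$, also when the run is part of a bent run. This is (W1).

Second, it may leave along column $k>\ell(\lambda)+\epsilon$. Let this column contain $h$ cells of $[\lambda]$, and put $d=k-h-\epsilon$. Then $\lambda_h>d>\lambda_{h+1}$, with $\lambda_0=\infty$, so $n_d=n_{d-1}=h$. Each positive $d$ that is not a part of $\lambda$ arises from exactly one $k$. Level $r$ has a vertical run containing the step from row $h$ to row $h+1$ exactly when row $i=h+1-r$ of $\kappa^r$ ends in column $k-r$, that is, when $\kappa^r_i=d$. By \eqref{flag}, this means $\mu_i=d$. There is no such $i$ unless $d$ is a part of $\mu$. In that case there is exactly one, and $i\le h$ because $\lambda_i\ge d$. The head is selected by $\Col(j,k-j)$ with $j=i+d+\epsilon$. This is (W2).

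Third, in type D with $k=\ell(\lambda)+1$, it leaves by the step from $(k-1,k)$ to $(k,k+1)$. For even $r$, the bent run of levels $r-1$ and $r$ has label $k$ exactly when $\kappa^r$ has length $k-r$. By \eqref{flag} with $d=0$, this means $\ell(\mu)=k-r$. So there is one such run if $\ell(\lambda)-\ell(\mu)$ is odd, and none otherwise. Its head is selected by $\Row(\ell(\mu)+1,r-1)$. This is (W3), and the claim is proved.

\emph{Step 3: counting bumps.} Suppose that $s$ is written over a finite entry $t>s$. The next value written is $t-1$, or possibly $t-2$ in type D when $t$ is even. So in type B the values written increase weakly. A value only overwrites a larger one, so no cell is written twice. In type D the numbers $\lfloor s/2\rfloor$ increase weakly. So a written value can be overwritten only if it is odd, and only by the even number just below it, which is then never overwritten.\qed

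\subsection*{Proof of Theorem~\ref{sharp}}
Here $\p W(\mu,\lambda)=\{1\}$, and the only cover is $\nu=(n,n-2,\ldots,1)$. Let all entries of $T$ be $1$. Color them black on the diagonal and in column $n-1$, and red elsewhere. Then $(T,1)$ has weight $x_1x_n\prod_{j=2}^{n-1}x_j^j$.

Let $T'\in\p B(\nu,\lambda)$ have this weight. Since $T'$ fits $\lambda$, we have $T'_{1n}=0$, and so $T'_{11}=0$. The cell $(1,1)$ uses up the label $1$, so $(1,n)$ has label $n$. The entry $T'_{n-1,n-1}$ is at most $1$, and it cannot be $1$, as this would give a second label $n$. Hence it is $0$, and so is every entry of $T'$ on $[\mu]$.\qed

\subsection*{Proof of Theorem~\ref{flow}}
A \emph{trajectory} is a continuous map $a\colon[0,\infty)\to\R_{\ge0}^N$ that is eventually zero and has finitely many linear pieces. On each piece we require a reduced $J$ such that $a$ vanishes on $J$ and has velocity $-c(J)$.

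Consider a piece $[t_0,t_1]$ with subword $J$. A coordinate that vanishes before time $t_1$ cannot be decreasing, and one that vanishes after time $t_0$ cannot be increasing. By Lemma~\ref{extreme},
\begin{equation}\label{star}
J=G(Z(a(t)))\quad(t_0\le t<t_1),\qquad\quad J=L_{w_J}(Z(a(t)))\quad(t_0<t\le t_1).
\end{equation}
So $\pi(t)=\delta(Z(a(t)))$ equals $w_J$ on $[t_0,t_1)$. Also $w_J\le\pi(t_1)$, because $J\subseteq Z(a(t_1))$. Thus $\pi$ is a path.

By \eqref{star}, the velocity just after time $t$ is determined by $a(t)$, and the velocity just before time $t$ is determined by $a(t)$ and $\pi(t-)$. Hence a trajectory is determined by $a(0)$, and it is also determined by $\pi$. To see that $\Phi$ is a bijection, we show that both data can be prescribed freely.

\emph{Prescribing $a(0)$.} Let $a\ne0$ and $J=G(Z(a))$. Then $w_J<w$, so by Lemma~\ref{tele} some $c_j(J)$ is positive. All such $j$ have $a_j>0$. Thus the flow runs for a positive, finite time, until one of these coordinates vanishes. The new subword is then reached from $J$ by at least one positive pivot, so $\Sigma$ increases. The flow therefore arrives at the origin after at most $\binom{N+1}2$ steps.

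\emph{Prescribing $\pi$.} Put $a=0$ from the last jump of $\pi$ onwards, or everywhere if there is no jump. Suppose that $a$ is defined on $[t,\infty)$, where $t>0$, and that $\delta(Z(a(t)))=\pi(t)$. Since $v=\pi(t-)\le\pi(t)$, the subword $J=L_v(Z(a(t)))$ exists. Put $a(t-s)=a(t)+s\,c(J)$ for $0\le s\le s_0$. Here $s_0\le t$ is as large as possible, subject to this vector being nonnegative and $\pi$ being constant on $[t-s_0,t)$. We have $s_0>0$ by the definition of $L_v$.

By \eqref{star}, $J=G(Z(a(t-s_0)))$. So $\delta(Z(a(t-s_0)))=\pi(t-s_0)$, and we can continue. If $s_0<t$, then the next subword differs from $J$, by the maximality of $s_0$. Positive pivots lead from it to $J$, so it has smaller $\Sigma$. We therefore reach time $0$ after at most $\binom{N+1}2$ steps.

By Lemma~\ref{tele}, the derivative of $\sum_ja_j(t)\beta_j$ is $w\omega-\pi(t)\omega$. Integrating gives (a). Part (b) is Lemma~\ref{extreme}(b).

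For (c), call a reduced $J\subseteq Z(a(t))$ \emph{good} at time $t$ if $a(t)+t\,c(J)\in\Z^N$. For the subword of a piece, this vector is constant along the piece. If $J$ is good and $j\in Z(a(t))$, then $t\,c_j(J)\in\Z$. So by the congruence in Lemma~\ref{pivot}, a pivot at $j$ produces another good subword.

If $a(0)\in\N^N$, then the first subword is good. At each break time $t$, positive pivots at elements of $Z(a(t))$ lead from the old subword to the new one. So all these subwords are good. The extensions among the pivots form a chain from $\pi(t-)$ to $\pi(t)$ with $t\,m\in\Z$ at every step. Hence $\pi$ is integral.

Conversely, let $\pi$ be integral. The last subword $[N]$ is good, since there $a=0$ and $c([N])=0$. Suppose that the new subword at a break time $t$ is good. By Lemma~\ref{pivot}, we can undo extensions along the given chain from $\pi(t)$ down to $\pi(t-)$; the chain is trivial if $\pi$ does not jump. Each step changes $c$ by a vector in $m\Z^N$, where $t\,m\in\Z$. So we arrive at a good member of $\p R(\pi(t-))$. By \eqref{star}, negative pivots at elements of $Z(a(t))$ lead from it to the old subword, which is therefore good. By induction the first subword is good at time $0$, that is, $a(0)\in\N^N$.\qed

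\subsection*{Proof of Theorem~\ref{semi}}
We identify partitions inside $\lambda$ with elements of $W^\omega$. Call $Z\subseteq P$ \emph{$\mu$-free} if some $D\in\p E(\lambda/\mu)$ satisfies $D\subseteq Z$ and $S(D)\cap Z=\emptyset$. Such a $D$ has $c(D)\ge0$ on $Z$. It therefore equals $L_\mu(Z)$, and is unique.

Call a cell of content $d$ \emph{jammed} for $D$ if the sites $d$ and $d+1$ are both occupied when it is read. Then $Z$ is $\mu$-free exactly when $L_\mu(Z)$ exists and has no jammed cell in $Z$. Call $Z$ \emph{clear} if $G(Z)$ has no jammed cell in $Z$. We claim that
\begin{equation}\label{strip}
Z\text{ is $\mu$-free}\iff Z\text{ is clear, }\mu\subseteq\delta(Z),\text{ and }\delta(Z)/\mu\text{ is a horizontal strip}.
\end{equation}

Let a lone particle start at $x$, and let it step from $d$ to $d+1$ whenever it is at $d$ as a cell of $Z$ of content $d$ is read. Let $f(x)$ be its final site. Define $b(y)$ in the same way, reading backwards and stepping from $d+1$ to $d$. For a single cell, and hence by composition for any $Z$,
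$$f(x)\ge y\iff x\ge b(y).$$
Lone particles that meet stay together.

The particles of $G(Z)$ move like lone particles up to the first jammed cell in $Z$, where two lone particles meet. So $Z$ is clear exactly when the sites $f(1-i)$ are distinct. In that case $f(1-i)=\nu_i-i+1$, where $\nu=\delta(Z)$.

Next, $Z$ is $\mu$-free exactly when $b(y_i)=1-i$ for all $i$. Indeed, if $D\subseteq Z$ and $S(D)\cap Z=\emptyset$, then the particles of $D$, followed backwards, step at every opportunity. Conversely, if $b(y_i)=1-i$ for all $i$, then the backward lone particles never meet, and the cells at which they step form such a $D$.

Finally, $b(y_i)=1-i$ is equivalent to $f(1-i)\ge y_i>f(-i)$. Taken for all $i$, these inequalities say that $Z$ is clear and that $\nu_i\ge\mu_i\ge\nu_{i+1}$. This proves \eqref{strip}.

Now run the flow from $a\in\N^P$, and write $Z_t=Z(a(t))$. All $|c_u|$ are at most $1$, so the breaks occur at integer times. For $t\in\N$, a single subword $D$ is used on $[t,t+1]$, and $D=G(Z_t)=L_{\pi(t)}(Z_{t+1})$ by \eqref{star}. A jammed cell $u$ has $c_u(D)=0$, so it lies in $Z_t$ if and only if it lies in $Z_{t+1}$. Hence $Z_t$ is clear if and only if $Z_{t+1}$ is $\pi(t)$-free.

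For large $t$ we have $\pi(t)=\lambda$, and $Z_{t+1}=P$ is $\lambda$-free. Applying \eqref{strip} repeatedly, we find that $Z_0$ is $\mu$-free if and only if $\pi(0)/\mu,\ \pi(1)/\pi(0),\ldots$ are all horizontal strips. Since $\pi(t)=\{\sigma\le t\}$, this says that $\sigma$ vanishes on $[\mu]$ and is semistandard on $\lambda/\mu$.

The bijection now gives
\begin{equation}\label{last}
s_{\lambda/\mu}(1,q,q^2,\ldots)=\sum_{D\in\p E(\lambda/\mu)}\frac{q^{E(D)}}{\prod_{u\in[\lambda]\setminus D}(1-q^{h(u)})},\qquad E(D)=\sum_{u\in S(D)}h(u).
\end{equation}
To obtain \eqref{ssyt}, we check that $E(D)$ equals $E'(D)=\sum_{(i,j)\in[\lambda]\setminus D}(\lambda'_j-i)$. An excited move from $(i,j)$ to $(i+1,j+1)$ delays one step of one particle. Its only effect on $S(D)$ is to replace $(i+1,j+1)$ by $(i+1,j)$. So it increases both $E$ and $E'$ by $\lambda'_j-\lambda'_{j+1}+1>0$. In particular, $E([\mu])$ is the lowest exponent on the right of \eqref{last}. The lowest exponent on the left comes from filling each column with $0,1,2,\ldots$, and equals $\sum_j\binom{\lambda'_j-\mu'_j}2=E'([\mu])$. Hence $E=E'$.\qed

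\end{document}
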